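\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\CM}{\ensuremath{(\mathrm{CM}_m)}}
\newcommand{\Inj}{\ensuremath{(\mathrm{Inj}_m)}}
\newcommand{\Rat}{\ensuremath{(\mathrm{Rat}_m)}}
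\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\cod}{codepth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[Deformations, ascent, and openness]{Deformations, ascent, and openness for\\ higher $F$-rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the higher $F$-rational singularities of Kawakami--Witaszek deform, in every positive characteristic. More generally, the source of a flat morphism is $m$-$F$-rational wherever the base and the fiber are. The condition is open in flat families over any base of finite type, and reflexive differentials of degree at most $m$ commute with base change in such families. In contrast, $m$-$F$-injectivity fails to deform for every $m\ge1$ and every prime, even from a toric isolated singularity. It does deform under a depth hypothesis, which gives higher versions of theorems of Fedder and Fedder--Watanabe.
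\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

$F$-rational and $F$-injective singularities are the counterparts in characteristic $p$ of rational and Du Bois singularities. Both are defined by the action of Frobenius on the local cohomology of the structure sheaf. Frobenius is the inverse Cartier operator on forms of degree zero. By imposing similar conditions on reflexive forms of degree at most $m$, Kawakami--Witaszek introduced \emph{$m$-$F$-injective} \cite{KW24} and \emph{$m$-$F$-rational} singularities \cite{KW26}; see Definition~\ref{def_higher}. They proved that, for a normal variety in characteristic zero,
\[
\text{$m$-rational}\iff\text{$m$-$F$-rational modulo all $p\gg0$}.
\]

The usefulness of rational singularities in moduli theory rests on three theorems of Elkik \cite{Elk78}. Each of them suggests a problem for the new classes.

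\smallskip
{\bf Deformations}. Does the condition pass from a Cartier divisor $D\subseteq X$ to a neighborhood of $D$? For $F$-singularities the answer depends on the class. It is yes for $F$-rationality \cite{FW89,HH94}, and no for $F$-purity \cite{Fed83} and $F$-regularity \cite{Sin99}. For $F$-injectivity it is yes in the Cohen--Macaulay case \cite{Fed83}, and no in general by recent work of Schwede--Simpson \cite{SS26}.

\smallskip
{\bf Ascent}. If the base and a fiber of a flat morphism satisfy the condition, does the total space? The deformation problem is the case where the base is $\bA^1$. For $F$-rationality this was settled by Enescu, Hashimoto and Aberbach--Enescu \cite{Ene00,Has01,AE03}.

\smallskip
{\bf Openness}. In a flat family, does the condition pass from one fiber to the nearby ones? In characteristic zero one combines deformation with a Bertini theorem. That route is closed in characteristic $p$, where Bertini's theorem fails for $F$-rationality \cite{PS26}. For $m=0$ one uses the relative Frobenius instead \cite{Has01,PSZ18}.

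\smallskip
The closest earlier results for $m\ge1$ are in characteristic zero. There $m$-rational singularities deform by \cite{KW25}, while $1$-Du Bois singularities do not by \cite{Nin26}. Through reduction modulo $p$, the first result applies to a fixed pair $D\subseteq X$ of characteristic zero at all sufficiently large primes. It gives no information at a prescribed prime, or about varieties that do not lift. To our knowledge, the three problems have been open in characteristic $p$ for every $m\ge1$. We solve them for $m$-$F$-rationality, and we show how the answer changes for $m$-$F$-injectivity.

In all statements, schemes are of finite type over a perfect field $k$ of characteristic $p>0$, and $m\ge1$.

\subsection{Deformations}

The role of the Cohen--Macaulay hypothesis is played by the following condition. A normal variety $X$ of dimension $d$ satisfies \CM{} if $\codim_X\Sing X\ge m+3$ and $\depth_x\Omega^{[i]}_X\ge d-i$ for all closed points $x$ and all $0\le i\le m$. This holds for every $m$-$F$-rational variety \cite{KW26}. When $m\ge2$, it also holds for every $m$-$F$-injective local complete intersection (Remark~\ref{rem_lci}).

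\begin{theorem}[$=$ Corollary \ref{cor_deform}]\label{thm_deform_intro}
Let $D\subseteq X$ be an effective Cartier divisor.
\begin{enumerate}
\item If $D$ is $m$-$F$-rational, then $X$ is $m$-$F$-rational in a neighborhood of $D$.
\item If $D$ is $m$-$F$-injective and satisfies \CM, then the same holds for $X$ in a neighborhood of $D$. If in addition $X\setminus D$ is $m$-$F$-rational, then so is $X$.
\end{enumerate}
\end{theorem}

Part (2) extends theorems of Fedder \cite{Fed83} and Fedder--Watanabe \cite{FW89}. Its depth hypothesis cannot be replaced by the Cohen--Macaulay property, or even by $F$-rationality.

\begin{proposition}[$=$ Proposition \ref{prop_failure}]
For every $m\ge1$ and every $p$, there is an $F$-rational variety $X$ that is not $1$-$F$-injective and contains a toric $m$-$F$-injective Cartier divisor.
\end{proposition}

\subsection{Ascent}

We deduce Theorem~\ref{thm_deform_intro} from our main result, in which the base may be singular.

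\begin{theorem}[$=$ Theorem \ref{thm_ascent}]\label{thm_ascent_intro}
Let $f:X\to Y$ be flat, $x\in X$ a closed point and $y=f(x)$.
\begin{enumerate}
\item If $Y$ is $m$-$F$-rational near $y$ and $X_y$ is $m$-$F$-rational near $x$, then $X$ is $m$-$F$-rational near $x$.
\item The same holds with ``$m$-$F$-injective and \CM'' in place of ``$m$-$F$-rational''.
\item Suppose that $Y$ is $m$-$F$-rational near $y$, that $X_y$ is $m$-$F$-injective and \CM{} near $x$, and that $f^{-1}(Y_0)$ is $m$-$F$-rational for some dense open $Y_0\subseteq Y$. Then $X$ is $m$-$F$-rational near $x$.
\end{enumerate}
\end{theorem}

In particular, products of $m$-$F$-rational varieties are $m$-$F$-rational (Corollary~\ref{cor_product}).

As in the case $m=0$ \cite{Ene00,Has01}, we factor the absolute Frobenius through the relative one. Two difficulties appear for $i>0$. First, the inverse Cartier operator is not an endomorphism of $H^{d-i}_x(\Omega^{[i]}_X)$. We replace it by a $p$-linear map that is defined only on a submodule. Second, an $i$-form on $X$ mixes base and fiber directions. We filter by the number of base directions, and show that the coefficients of the leading term of a stable submodule on $X$ form a stable submodule on $Y$ (Proposition~\ref{prop_key}).

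\subsection{Openness}

For a flat morphism $X\to S$, let $\Omega^{[i]}_{X/S}$ be the pushforward of the relative $i$-forms from the locus where the morphism is smooth.

\begin{theorem}[$=$ Theorem \ref{thm_open}]
Let $f:X\to S$ be flat, and suppose that $X_{f(x)}$ is $m$-$F$-rational near a closed point $x$. After replacing $X$ by a neighborhood of $x$, all fibers over closed points are $m$-$F$-rational, and for $i\le m$ the sheaf $\Omega^{[i]}_{X/S}$ is coherent, flat over $S$ and compatible with base change. The same holds with ``$m$-$F$-injective and \CM'' in place of ``$m$-$F$-rational''.
\end{theorem}

Here $S$ need not be reduced. The starting point is the observation of Kawakami--Witaszek \cite{KW26} that $m$-$F$-rationality can be expressed through the vanishing of local cohomology of sheaves of iterated closed forms.

\subsection*{Paper outline}

Section~\ref{sec_prelim} collects the definitions and the results that we quote. Section~\ref{sec_partial} constructs the partially defined Frobenius and restates both singularity classes as conditions at a single point. Section~\ref{sec_open} proves base change and openness. Section~\ref{sec_fibration} compares the absolute and relative Cartier operators of a smooth morphism, and Section~\ref{sec_ascent} uses this comparison to prove ascent and deformation. The counterexamples are in Section~\ref{sec_failure}.

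\section{Preliminaries}\label{sec_prelim}

We fix a perfect field $k$ of characteristic $p>0$ and an integer $m\ge1$. Schemes are separated and of finite type over $k$, and varieties are integral. Residue fields of closed points are perfect, so our definitions apply to fibers over closed points.

\subsection{Cartier operators}

For a morphism $X\to S$, let $X^{(e)}=X\times_{S,F^e}S$. The $e$-th absolute Frobenius of $X$ factors as
\[
X\xrightarrow{F^e_{X/S}}X^{(e)}\xrightarrow{\ \pi_e\ }X,
\]
and both maps are finite homeomorphisms. We write $\pi=\pi_1$.

Let $U\to S$ be smooth. There are vector bundles
\[
B^i_{e,U/S}\subseteq Z^i_{e,U/S}\subseteq (F^e_{U/S})_*\Omega^i_{U/S}
\]
on $U^{(e)}$, compatible with base change on $S$ and with \'etale localization on $U$ \cite[Chapter 0, \S2]{Ill79}. Here $Z^i_{e,U/S}$ consists of the forms to which the Cartier operator can be applied $e$ times, and $B^i_{e,U/S}$ is the kernel of the resulting surjection $C^e_{U/S}:Z^i_{e,U/S}\to\pi_e^*\Omega^i_{U/S}$. For $e=1$ these are the closed and the exact forms, and we omit the index $e$.

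If $S=\Spec k$, then $\pi_e$ is an isomorphism. We regard the bundles as sheaves $B^i_e\subseteq Z^i_e\subseteq F^e_*\Omega^i_U$ on $U$, and write $\iota:Z^i\to F_*\Omega^i_U$ for the inclusion. The definitions give exact sequences
\begin{gather}
0\to B^i_e\to Z^i_e\xrightarrow{C^e}\Omega^i_U\to0,\label{eq_BZ}\\
0\to Z^i\xrightarrow{\ \iota\ }F_*\Omega^i_U\xrightarrow{\ d\ }B^{i+1}\to0,\label{eq_ZB}\\
0\to F^e_*B^i\to B^i_{e+1}\xrightarrow{\ C\ }B^i_e\to0,\label{eq_BB}\\
0\to Z^i_{e+1}\xrightarrow{(C^e,\,\mathrm{incl})}Z^i\oplus F_*Z^i_e\xrightarrow{\iota-F_*C^e}F_*\Omega^i_U\to0.\label{eq_ZZ}
\end{gather}
The last one says that $Z^i_{e+1}$ consists of the $\omega\in Z^i_e$ for which $C^e\omega$ is closed.

\begin{example}\label{ex_torus}
Let $S=\Spec A$ and $U=\Spec A[t_1^{\pm1},\dots,t_n^{\pm1}]$. Let $\Lambda$ be the $\mathbb F_p$-span of the forms $d\log t_l$, and put $\bar\mu=d\log t^\mu\in\Lambda$ for $\mu\in\bZ^n$. Then
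\[
\Omega^i_{U/S}=\bigoplus_\mu At^\mu\otimes\textstyle\bigwedge^i\Lambda,
\]
and $d$ is $\bar\mu\wedge-$ in degree $\mu$.
\begin{itemize}
\item If $\mu=p^\nu\mu'$ with $\nu<e$ and $\bar\mu'\ne0$, then $B^i_e$ and $Z^i_e$ both equal $At^\mu\otimes(\bar\mu'\wedge\bigwedge^{i-1}\Lambda)$ in degree $\mu$.
\item If $\mu\in p^e\bZ^n$, then $B^i_e$ is zero in degree $\mu$, $Z^i_e$ is everything, and $C^e_{U/S}(at^\mu\otimes\alpha)=at^{\mu/p^e}\otimes\alpha$.
\end{itemize}
\end{example}

\subsection{Higher $F$-singularities}

For a normal variety $X$, we write $\Omega^{[i]}_X$, $B^{[i]}_{e,X}$ and $Z^{[i]}_{e,X}$ for the pushforwards of the above bundles from the smooth locus. We drop $X$ from the notation when it is clear. If $C:Z^{[i]}\to\Omega^{[i]}$ is surjective, then so are all its iterates \cite[\S2]{KW26}, and we obtain the inverse Cartier operators
\[
C^{-e}:\Omega^{[i]}\cong Z^{[i]}_e/B^{[i]}_e\hookrightarrow F^e_*\Omega^{[i]}/B^{[i]}_e.
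\]

\begin{definition}[\cite{KW24,KW26}]\label{def_higher}
Let $X$ be a normal affine variety of dimension $d$ such that $C:Z^{[i]}\to\Omega^{[i]}$ is surjective for $i\le m$.
\begin{enumerate}
\item $X$ is \emph{pre-$m$-$F$-injective} if $C^{-1}$ is injective on $H^q_x(\Omega^{[i]})$ for all closed points $x$, all $i\le m$ and all $q\le d-i$. It is \emph{$m$-$F$-injective} if moreover $\codim_X\Sing X\ge2m+1$.
\item $X$ is \emph{pre-$m$-$F$-rational} if, for the same $x,i,q$ and every effective Cartier divisor $E$, the map
\[
H^q_x(\Omega^{[i]})\to H^q_x\big(F^e_*(\Omega^{[i]}(E))/B^{[i]}_e\big)
\]
induced by $C^{-e}$ is injective for $e\gg0$. It is \emph{$m$-$F$-rational} if moreover $\codim_X\Sing X\ge2m+2$.
\end{enumerate}
A scheme has one of these properties if it is covered by affine open varieties that do.
\end{definition}

We use (2) only through the following theorem. It is part of the first two theorems in the introduction of \cite{KW26}.

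\begin{theorem}[Kawakami--Witaszek]\label{thm_KW}
Let $X$ be as in Definition~\ref{def_higher}.
\begin{enumerate}
\item $X$ is pre-$m$-$F$-rational if and only if it is $F$-rational and, for every closed point $x$ and all $e\gg0$, the map $C^e:H^q_x(Z^{[i]}_e)\to H^q_x(\Omega^{[i]})$ is zero for $1\le i\le m$ and $q\le d-i$.
\item If $X$ is $m$-$F$-rational, then $H^q_x(\Omega^{[i]})=0$ for all closed points $x$, all $i\le m$ and all $q<d-i$.
\end{enumerate}
\end{theorem}

In degree zero we need three classical facts; see \cite{HH94,Smi97,Vel95}.

\begin{theorem}\label{thm_classical}
Let $(R,\fm)$ be the local ring of a normal Cohen--Macaulay variety of dimension $d$ at a closed point. Let $0^*\subseteq H^d_\fm(R)$ be the tight closure of zero, and let $0\ne c\in R$.
\begin{enumerate}
\item The module $0^*$ is stable under Frobenius, and contains every Frobenius-stable submodule with nonzero annihilator. It vanishes if and only if $R$ is $F$-rational.
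\item If $R_c$ is $F$-rational, then a power of $c$ kills $0^*$.
\item If $R_c$ is regular, then $R$ is $F$-rational if and only if $cF^e$ is injective on $H^d_\fm(R)$ for some $e\ge1$, or equivalently for all $e\gg0$.
\end{enumerate}
\end{theorem}

\subsection{Codepth}

For a coherent sheaf $\cF$ on $X$, put
\[
\cod_x\cF=\dim\cO_{X,x}-\depth\cF_x,
\]
with value $-\infty$ if $\cF_x=0$. Codepth is unchanged by pushforward along a finite homeomorphism.

\begin{definition}
A normal scheme $X$ satisfies \CM{} if $\codim_X\Sing X\ge m+3$ and $\cod_x\Omega^{[i]}\le i$ for all closed points $x$ and all $0\le i\le m$.
\end{definition}

Since $2m+2\ge m+3$, Theorem~\ref{thm_KW}(2) says that $m$-$F$-rational schemes satisfy \CM. The next lemma lets us do homological algebra on the smooth locus. We use it throughout, often without comment.

\begin{lemma}\label{lem_push}
Let $X$ be a normal variety, $x$ a closed point, and $j:W\to X$ a smooth open subset whose complement has codimension at least $m+3$.
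\begin{enumerate}
\item If $\cF$ is coherent and $\cod_x\cF\le m$, then $\cF_x=(j_*j^*\cF)_x$ and $(R^1j_*j^*\cF)_x=0$.
\item Let $0\to\cE'\to\cE\to\cE''\to0$ be an exact sequence of vector bundles on $W$ with $\cod_xj_*\cE'\le m$. Then its pushforward is exact at $x$, and
\[
\cod_xj_*\cE\le\max\{\cod_xj_*\cE',\cod_xj_*\cE''\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in X\setminus W$ be a generization of $x$. Then
\[
\depth\cF_z\ge\depth\cF_x-\dim\overline{\{z\}}\ge\dim\cO_{X,z}-m\ge3.
\]
Hence $\mathcal H^q_{X\setminus W}(\cF)_x=0$ for $q\le2$, which is (1). Part (2) follows by taking $\cF=j_*\cE'$.
\end{proof}

\begin{remark}\label{rem_lci}
A local complete intersection $X$ with $\codim_X\Sing X\ge m+3$ satisfies \CM. Indeed, the $i$-th derived exterior power of the cotangent complex is locally a complex of free modules in degrees $[-i,0]$. For $i\le m$ it resolves $\Omega^i_X$, by the acyclicity lemma. So $\Omega^i_X$ has codepth at most $i$, and equals $\Omega^{[i]}_X$ by Lemma~\ref{lem_push}. For $m\ge2$, the codimension hypothesis is implied by $m$-$F$-injectivity.
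\end{remark}

\section{A partial Frobenius on local cohomology}\label{sec_partial}

In this section, $X$ is a normal variety of dimension $d$ with $\codim_X\Sing X\ge m+3$, and $x$ is a closed point. Put
\[
M^i=M^i_X=H^{d-i}_x(\Omega^{[i]}_X).
\]
This is an Artinian $\cO_{X,x}$-module.

\begin{lemma}\label{lem_partial}
Let $0\le i\le m$, and suppose that $\cod_x\Omega^{[i]}\le i$ and $\cod_xB^{[i]}\le i-1$.
\begin{enumerate}
\item For all $e\ge1$, the map $C^e:Z^{[i]}_e\to\Omega^{[i]}$ is surjective at $x$, we have $\cod_xZ^{[i]}_e\le i$, and $C^e$ identifies $H^{d-i}_x(Z^{[i]}_e)$ with a submodule $M^i_e\subseteq M^i$.
\item Let $\varphi:M^i_1\to F_*M^i$ be the linear map induced by $\iota$. Then
\[
M^i_{e+1}=\varphi^{-1}(F_*M^i_e).
\]
In particular, the $M^i_e$ form a descending chain.
\item The following are equivalent: $\varphi$ is injective; $C^{-1}$ is injective on $M^i$; $\cod_xB^{[i+1]}\le i$.
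\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq_BB} and induction, $\cod_xB^{[i]}_e\le i-1$ for all $e$. So \eqref{eq_BZ} pushes forward to a sequence that is exact at $x$, and $H^{d-i}_x(B^{[i]}_e)=0$. This proves (1).

It follows that \eqref{eq_ZZ} also stays exact at $x$. All its terms have codepth at most $i$, so $H^{d-i}_x$ is left exact on it. This proves (2).

Finally, \eqref{eq_ZB} gives two sequences that are exact at $x$:
\begin{gather*}
0\to Z^{[i]}\xrightarrow{\ \iota\ }F_*\Omega^{[i]}\to B^{[i+1]}\to0,\\
0\to\Omega^{[i]}\xrightarrow{C^{-1}}F_*\Omega^{[i]}/B^{[i]}\to B^{[i+1]}\to0.
\end{gather*}
In each of them, the first two terms have codepth at most $i$. The third term then has codepth at most $i$ exactly when the first map is injective on $H^{d-i}_x$.
\end{proof}

We view $\varphi$ as a $p$-linear map $M^i_1\to M^i$. A submodule $L\subseteq M^i$ is called \emph{stable} if $L\subseteq M^i_1$ and $\varphi(L)\subseteq L$. For $i=0$ we have $M^0_1=M^0$, and $\varphi$ is the usual Frobenius action.

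\begin{definition}\label{def_pointwise}
A scheme $X$ satisfies \Inj{} at a closed point $x$ if, near $x$, it is normal with singular locus of codimension at least $m+3$, and
\[
\cod_x\Omega^{[i]}\le i\quad\text{and}\quad\cod_xB^{[i+1]}\le i\qquad\text{for }0\le i\le m.
\]
Lemma~\ref{lem_partial} then applies for all $0\le i\le m$, and we put
\[
N^0=0^*\subseteq M^0,\qquad N^i=\bigcap_eM^i_e\quad(1\le i\le m).
\]
We say that $X$ satisfies \Rat{} at $x$ if, in addition, $N^i=0$ for $0\le i\le m$.
\end{definition}

Every $N^i$ is stable. For $i\ge1$ it is the largest stable submodule of $M^i$, by Lemma~\ref{lem_partial}(2), and it equals $M^i_e$ for $e\gg0$ because $M^i$ is Artinian. Therefore, given \Inj, the condition \Rat{} is equivalent to
\begin{equation}\label{eq_Rat}
\cO_{X,x}\text{ is $F$-rational}\quad\text{and}\quad\cod_xZ^{[i]}_e\le i-1\ \text{ for }1\le i\le m,
\end{equation}
for some $e$, or equivalently for all $e\gg0$.

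\begin{proposition}\label{prop_criterion}
Let $X$ be a normal variety.
\begin{enumerate}
\item $X$ is pre-$m$-$F$-injective and \CM{} if and only if it satisfies \Inj{} at every closed point.
\item $X$ is $m$-$F$-rational if and only if $\codim_X\Sing X\ge2m+2$ and $X$ satisfies \Rat{} at every closed point.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $X$ is affine. Part (1) follows from Lemma~\ref{lem_partial}(1) and (3), by induction on $i$ starting from $B^{[0]}=0$.

Suppose that $X$ is $m$-$F$-rational, hence \CM. We prove $\cod_xB^{[i+1]}\le i$ by induction on $i\le m$. By the previous step, Lemma~\ref{lem_partial} applies in degree $i$, and we must show that $\varphi$ is injective. For $i=0$ this holds because $X$ is $F$-rational. For $i\ge1$, Theorem~\ref{thm_KW}(1) gives $M^i_e=0$ for $e\gg0$, and $\ker\varphi$ lies in every $M^i_e$. So \Inj{} holds, and then so does \Rat.

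Conversely, assume \Rat{} at every closed point. The Cartier operator is surjective in degrees $i\le m$ by Lemma~\ref{lem_partial}(1), and \eqref{eq_Rat} implies the condition in Theorem~\ref{thm_KW}(1).
\end{proof}

\begin{lemma}\label{lem_annihilator}
Suppose that $X$ is Cohen--Macaulay and satisfies \Inj{} at $x$. Let $c$ be a nonzero regular function such that $X_c$ is $m$-$F$-rational. Then a power of $c$ kills $N^i$ for $0\le i\le m$.
\end{lemma}

\begin{proof}
The case $i=0$ is Theorem~\ref{thm_classical}(2). For $i\ge1$, let $\Sigma_e$ be the support of $\mathcal Ext^i(Z^{[i]}_e,\omega_X)$. By local duality, a closed point $z$ lies in $\Sigma_e$ if and only if $H^{d-i}_z(Z^{[i]}_e)\ne0$. By Lemma~\ref{lem_partial} and Proposition~\ref{prop_criterion}, the closed subsets $\Sigma_e\cap X_c$ of $X_c$ form a descending chain with no common closed point. They are thus empty for $e\gg0$. For such $e$, a power of $c$ kills the $\mathcal Ext$ sheaf, and hence also $M^i_e$.
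\end{proof}

\section{Base change and openness}\label{sec_open}

\begin{notation}\label{not_family}
Let $f:X\to S$ be flat, $x\in X$ a closed point and $s=f(x)$. Suppose that $X_s$ satisfies \Inj{} at $x$. Let $j:U\to X$ be the smooth locus of $f$, and put $\Sigma=X\setminus U$.

The Cohen--Macaulay locus of $f$ is open, and the fiber dimension of $\Sigma\to S$ is upper semicontinuous. After shrinking $X$ around $x$, we may therefore assume that all fibers of $f$ are Cohen--Macaulay of pure dimension $d$, and that $\Sigma$ has codimension at least $m+3$ in each of them. In particular, the fibers are normal. If $\Sing X_s$ satisfies a stronger codimension bound near $x$, we arrange the same bound on all fibers.

We denote by $\Omega^{[i]}_{X/S}$, $B^{[i]}_{X/S}$ and $Z^{[i]}_{e,X/S}$ the pushforwards of the relative bundles to $X$, $X^{(1)}$ and $X^{(e)}$, respectively.
\end{notation}

The next lemma is a form of the principle that depth three implies base change; compare \cite{Kol95}. We include a proof.

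\begin{lemma}\label{lem_basechange}
Let $\cE$ be a vector bundle on $U$, and suppose that the sheaf $j_*(\cE|_{U_s})$ on $X_s$ has codepth at most $a\le m$ at $x$. Then $\cP=j_*\cE$ is coherent and $(R^1j_*\cE)_x=0$. After shrinking $X$, the sheaf $\cP$ is flat over $S$, its restrictions to the fibers have codepth at most $a$ everywhere, and its formation commutes with every Noetherian base change.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be coherent on $S$, let $u\in U$, and put $h=\dim\cO_{X_{f(u)},u}$. Then $\depth(\cE\otimes f^*\mathcal G)_u\ge h$. With $r=\dim\overline{\{f(u)\}}$, we have
\[
\dim\overline{\{u\}}=r+d-h,\qquad\dim\big(\Sigma\cap\overline{\{u\}}\big)\le r+d-3.
\]
So for every $u$, the depth at $u$ and the codimension of $\Sigma\cap\overline{\{u\}}$ in $\overline{\{u\}}$ add up to at least $3$. By Grothendieck's finiteness theorem \cite[Exp.~VIII, 2.3]{SGA2}, this implies that $R^qj_*(\cE\otimes f^*\mathcal G)$ is coherent for $q=0,1$.

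Put $A=\cO_{S,s}$. For a finite $A$-module $G$, let $\Theta^q(G)=R^qj_*(\cE\otimes_AG)_x$, computed on $\Spec\cO_{X,x}$. We claim that $\Theta^1(G)=0$. By Noetherian induction and d\'evissage, we may assume that $G=A/\mathfrak p$ for a prime $\mathfrak p$, and that the claim holds for all modules of smaller support. If $\mathfrak p$ is maximal, use Lemma~\ref{lem_push}(1) on the fiber. Otherwise choose a nonunit $t\notin\mathfrak p$. The sequence
\[
\Theta^1(G)\xrightarrow{\ t\ }\Theta^1(G)\to\Theta^1(G/tG)=0
\]
is exact, and Nakayama's lemma gives the claim.

Thus $\Theta^0$ is exact. It follows that $\Theta^0(G)=\cP_x\otimes_AG$. So $\cP$ is flat at $x$, and its restriction to $X_s$ agrees at $x$ with $j_*(\cE|_{U_s})$. Flatness is an open condition, and for a flat sheaf so is an upper bound on the codepth of the fibers \cite[11.3.1, 12.1.1]{EGA}. Shrink $X$ accordingly. After any Noetherian base change, the pullback of $\cP$ is flat and its fibers have depth at least $3$ at all points over $\Sigma$. So the pullback itself has depth at least $3$ at those points, and it is the pushforward of its restriction to the preimage of $U$.
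\end{proof}

The lemma applies equally to $X^{(e)}\to S$, whose fibers over closed points are isomorphic to those of $f$. By \Inj{} and Lemma~\ref{lem_partial}(1), we may therefore assume that, for $0\le i\le m$,
\begin{equation}\label{eq_relative}
0\to Z^{[i]}_{X/S}\to(F_{X/S})_*\Omega^{[i]}_{X/S}\to B^{[i+1]}_{X/S}\to0
\end{equation}
is an exact sequence of $S$-flat sheaves that commute with base change and have codepth at most $i$ on all fibers.

In degree zero we use the following standard argument; compare \cite{Has01,PSZ18}.

\begin{lemma}\label{lem_test}
Suppose that $\cO_{X_s,x}$ is $F$-rational. After shrinking $X$, there is a function $c$ that vanishes on $\Sigma$ and has nonzero image in $\cO_{X_s,x}$. For every $e\gg0$, after shrinking $X$ further, the map
\[
\gamma:\cO_{X^{(e)}}\to(F^e_{X/S})_*\cO_X,\qquad1\mapsto c,
\]
is injective, and its cokernel is $S$-flat with codepth at most $0$ on all fibers.
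\end{lemma}

\begin{proof}
The function $c$ exists because $X_s$ is generically smooth. On $X_s$, the map $\gamma$ is $cF^e$. It is injective at $x$, and for $e\gg0$ it is injective on $H^d_x$ by Theorem~\ref{thm_classical}(3). So its cokernel has codepth at most $0$ at $x$. By the local criterion for flatness, $\gamma$ is injective with flat cokernel at $x$. These properties are open, as in the previous proof.
\end{proof}

\begin{theorem}\label{thm_open}
Let $f:X\to S$ be flat and $x\in X$ a closed point. Suppose that $X_{f(x)}$ satisfies \Inj, respectively \Rat, at $x$. Then, after shrinking $X$ around $x$:
\begin{enumerate}
\item $X_{f(z)}$ satisfies the same condition at $z$, for every closed point $z\in X$;
\item for $i\le m$, the sheaf $\Omega^{[i]}_{X/S}$ is coherent, flat over $S$, and commutes with Noetherian base change.
\end{enumerate}
The same conclusions hold for the conditions ``$m$-$F$-rational'' and ``$m$-$F$-injective and \CM''.
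\end{theorem}

\begin{proof}
Part (2) and the statement about \Inj{} follow from the properties of \eqref{eq_relative}.

Assume \Rat, and take $e\gg0$. By \eqref{eq_Rat} and Lemma~\ref{lem_basechange}, after shrinking, $Z^{[i]}_{e,X/S}$ commutes with base change and has codepth at most $i-1$ on all fibers, for $1\le i\le m$. Next, restrict the map $\gamma$ of Lemma~\ref{lem_test} to $X_{f(z)}$. Since its cokernel is flat with fibers of codepth at most $0$, the map $cF^e$ is injective on $H^d_z(\cO_{X_{f(z)}})$. The fiber is regular where $c$ is invertible, so it is $F$-rational at $z$ by Theorem~\ref{thm_classical}(3). Hence \eqref{eq_Rat} holds at $z$.

The last sentence follows from Proposition~\ref{prop_criterion} and the codimension bounds in Notation~\ref{not_family}.
\end{proof}

Taking $S=\Spec k$, we can test both properties at a single point.

\begin{corollary}\label{cor_pointwise}
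Let $x$ be a closed point of $X$. Then $X$ is $m$-$F$-rational near $x$ if and only if \Rat{} holds at $x$ and $\codim_X\Sing X\ge2m+2$ near $x$. It is $m$-$F$-injective and \CM{} near $x$ if and only if \Inj{} holds at $x$ and $\codim_X\Sing X\ge2m+1$ near $x$. \hfill\qedsymbol
\end{corollary}

\begin{corollary}
Let $f:X\to S$ be flat and proper, and let $X_s$ be an $m$-$F$-rational fiber over a closed point. Then all fibers $X_{s'}$ over closed points near $s$ are $m$-$F$-rational. For $i\le m$ and all $q$, they satisfy
\[
\chi\big(\Omega^{[i]}_{X_{s'}}\big)=\chi\big(\Omega^{[i]}_{X_s}\big)\quad\text{and}\quad h^q\big(\Omega^{[i]}_{X_{s'}}\big)\le h^q\big(\Omega^{[i]}_{X_s}\big).
\]
\end{corollary}

\begin{proof}
By properness, the neighborhoods given by Theorem~\ref{thm_open} cover the preimage of a neighborhood of $s$. Now apply the semicontinuity theorem to $\Omega^{[i]}_{X/S}$.
\end{proof}

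\section{The Cartier operator of a fibration}\label{sec_fibration}

Let $f:W\to V$ be a smooth morphism of smooth varieties. For a sheaf $\cA$ on the base and a sheaf $\cP$ on a scheme over it, we write $\cA\boxtimes\cP$ for the tensor product of $\cP$ with the pullback of $\cA$.

The Koszul filtration
\[
K^a\Omega^i_W=\operatorname{im}\big(f^*\Omega^a_V\otimes\Omega^{i-a}_W\to\Omega^i_W\big)
\]
has graded pieces $\gr^a\Omega^i_W=\Omega^a_V\boxtimes\Omega^b_{W/V}$, where $b=i-a$. We give $B^i_W\subseteq Z^i_W\subseteq F_*\Omega^i_W$ the induced filtrations. By the projection formula,
\[
F_*\gr^a\Omega^i_W=\pi_*\big(\Omega^a_V\boxtimes(F_{W/V})_*\Omega^b_{W/V}\big).
\]
This sheaf contains the source of the surjection
\[
\rho=1\otimes C_{W/V}:\ \pi_*\big(\Omega^a_V\boxtimes Z^b_{W/V}\big)\longrightarrow\pi_*\big(\Omega^a_V\boxtimes\pi^*\Omega^b_{W/V}\big)=F_*\Omega^a_V\boxtimes\Omega^b_{W/V}.
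\]
The next lemma says that, on graded pieces, the Cartier operator of $W$ is that of the fibers followed by that of the base. The interaction of the Koszul filtration with the Cartier operator goes back to Katz \cite{Kat72}.

\begin{lemma}\label{lem_koszul}
With the notation above:
\begin{enumerate}
\item the sequence $0\to K^aB^i_W\to K^aZ^i_W\xrightarrow{C}K^a\Omega^i_W\to0$ is exact for all $a$;
\item inside $F_*\gr^a\Omega^i_W$, we have
\[
\gr^aZ^i_W=\rho^{-1}\big(Z^a_V\boxtimes\Omega^b_{W/V}\big),\qquad\gr^aB^i_W=\rho^{-1}\big(B^a_V\boxtimes\Omega^b_{W/V}\big),
\]
and $\gr^aC=(C_V\otimes1)\circ\rho$;
\item passing to relative forms maps $Z^i_{e,W}$ into $(\pi_e)_*Z^i_{e,W/V}$, and the composition of this map with $C^e_{W/V}$ is
\[
Z^i_{e,W}\xrightarrow{C^e}\Omega^i_W\to\Omega^i_{W/V}\xrightarrow{F^e\otimes1}F^e_*\cO_V\boxtimes\Omega^i_{W/V}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
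Near a closed point, choose \'etale coordinates on $V$ that are units, and complete them by units to \'etale coordinates on $W$. All the constructions commute with \'etale localization. We may therefore assume that $f$ is the projection of a product of two tori to the first factor, and use Example~\ref{ex_torus}. Write $\Lambda=\Lambda_1\oplus\Lambda_2$ and $\mu=(\mu_1,\mu_2)$, where the index $1$ refers to the base. We check (1) and (2) in each degree $\mu$.

If $\bar\mu=0$, all forms are closed and no nonzero form is exact. This holds on $W$, on $V$, and relatively. The map $\rho$ divides $\mu_2$ by $p$, the map $C_V$ divides $\mu_1$ by $p$, and $C$ divides $\mu$ by $p$. The last two also take $p$-th roots of scalars, and all three fix $\bigwedge\Lambda$. This proves (2) in these degrees. Since $C$ vanishes in all other degrees, it also proves (1).

If $\bar\mu_2=0$ and $\bar\mu_1\ne0$, then $\rho$ is bijective in degree $\mu$, and $d=\bar\mu_1\wedge-$. So $\gr^aZ^i_W$ and $\gr^aB^i_W$ both correspond to $(\bar\mu_1\wedge\bigwedge^{a-1}\Lambda_1)\otimes\bigwedge^b\Lambda_2$, as required.

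If $\bar\mu_2\ne0$, then the graded differential $\pm\bar\mu_2\wedge-$ is exact. Hence $d$ is strict for the filtration. So $\gr^aZ^i_W$ and $\gr^aB^i_W$ both correspond to $\bigwedge^a\Lambda_1\otimes(\bar\mu_2\wedge\bigwedge^{b-1}\Lambda_2)$. This is the whole source of $\rho$ in degree $\mu$, and $\rho$ is zero on it.

Part (3) is immediate in the degrees $\mu\in p^e\bZ^n$. In any other degree, write $\mu=p^\nu\mu'$ with $\nu<e$ and $\bar\mu'\ne0$. An element of $Z^i_{e,W}$ has the form $t^\mu\bar\mu'\wedge\beta$, and is killed by $C^e$. The corresponding relative form is $t^\mu\bar\mu'_2\wedge\bar\beta$. This is zero if $\bar\mu'_2=0$, and lies in $B^i_{e,W/V}$ otherwise. So both maps in (3) are zero in this degree.
\end{proof}

\section{Ascent and deformation}\label{sec_ascent}

\subsection{Local cohomology in a flat family}

Let $(A,\fm)\to(R,\fn)$ be a local homomorphism of Noetherian local rings, and fix an integer $r$. Let $P$ be a finite $R$-module that is flat over $A$, with $\depth P/\fm P\ge r$. For an Artinian $A$-module $L$, put
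\[
T_P(L)=H^r_\fn(L\otimes_AP).
\]

\begin{lemma}\label{lem_T}
In this setting:
\begin{enumerate}
\item $T_P$ is left exact. In particular, it commutes with finite intersections and with preimages of submodules.
\item If $G$ is a finite $A$-module of depth at least $q$, then $G\otimes_AP$ has depth at least $q+r$, and
\[
H^{q+r}_\fn(G\otimes_AP)=T_P\big(H^q_\fm(G)\big)
\]
naturally in $G$ and $P$.
\item Let $0\to P'\to P\to P''\to0$ be an exact sequence of modules satisfying the hypotheses on $P$, and let $L'\subseteq L$. Then $T_{P'}(L)\to T_P(L)$ is injective, and $T_{P'}(L)\cap T_P(L')=T_{P'}(L')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $L$ is a union of modules of finite length. By flatness and induction on length, $H^l_\fn(L\otimes P)=0$ for $l<r$. This gives (1). Part (2) follows from the spectral sequence
\[
H^l_\fn\big(H^h_\fm(G)\otimes_AP\big)\Longrightarrow H^{l+h}_\fn(G\otimes_AP).
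\]
In (3), the sequence $0\to T_{P'}\to T_P\to T_{P''}$ is exact because $P''$ is flat. The formula for the intersection then follows from the injectivity of $T_{P''}(L')\to T_{P''}(L)$.
\end{proof}

\subsection{Stable submodules in a fibration}

\begin{notation}\label{not_ascent}
Let $f:X\to Y$ be flat, $x\in X$ a closed point and $y=f(x)$. Suppose that $Y$ satisfies \Inj{} at $y$, and that $X_y$ satisfies \Inj{} at $x$. Shrink so that $Y$ is a normal Cohen--Macaulay variety of dimension $d_1$ with $\codim_Y\Sing Y\ge m+3$, and so that Notation~\ref{not_family} and \eqref{eq_relative} apply to $f$, with relative dimension $d_2$.

Let $V$ be the smooth locus of $Y$, and put $W=U\cap f^{-1}(V)$. Then $X$ is Cohen--Macaulay of dimension $d=d_1+d_2$, the open set $W$ is smooth, and $X\setminus W$ has codimension at least $m+3$. So $X$ is normal, and we may assume that it is a variety. From now on, $j$ denotes the inclusion of $W$.
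\end{notation}

\begin{proposition}\label{prop_inj}
The scheme $X$ satisfies \Inj{} at $x$. More precisely, for all $a$,
\[
\cod_xj_*\gr^a\Omega^i_W\le i\quad(i\le m),\qquad\cod_xj_*\gr^aB^i_W\le i-1\quad(i\le m+1).
\]
\end{proposition}

\begin{proof}
Let $a+b=i\le m$. By Lemma~\ref{lem_T}(2), the sheaf $\Omega^{[a]}_Y\boxtimes\Omega^{[b]}_{X/Y}$ has codepth at most $i$ at $x$. By Lemma~\ref{lem_push}(1), it agrees there with $j_*\gr^a\Omega^i_W$.

Now let $a+b=i\le m+1$. By Lemma~\ref{lem_koszul}(2), the bundle $\gr^aB^i_W$ is an extension of the restrictions to $W$ of
\[
B^{[a]}_Y\boxtimes\Omega^{[b]}_{X/Y}\qquad\text{and}\qquad\pi_*\big(\Omega^{[a]}_Y\boxtimes B^{[b]}_{X/Y}\big).
\]
The first is zero unless $a\ge1$, and then $b\le m$. The second is zero unless $b\ge1$, and then $a\le m$. So Lemma~\ref{lem_T}(2) shows that both have codepth at most $i-1\le m$. Lemma~\ref{lem_push} now gives the bound for $\gr^aB^i_W$, and then the bounds for $\Omega^{[i]}_X$ and $B^{[i]}_X$.
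\end{proof}

Fix $0\le i\le m$. Both $j_*K^a\Omega^i_W$ and $j_*(\Omega^i_W/K^a)$ have codepth at most $i$ at $x$. Therefore the modules $K^aM^i_X=H^{d-i}_x(j_*K^a\Omega^i_W)$ form a filtration of $M^i_X$. With $b=i-a$, there are injections
\begin{equation}\label{eq_leading}
K^aM^i_X/K^{a+1}M^i_X\hookrightarrow H^{d-i}_x\big(\Omega^{[a]}_Y\boxtimes\Omega^{[b]}_{X/Y}\big)=T(M^a_Y),
\end{equation}
where $T$ is the functor of Lemma~\ref{lem_T} for the stalk of $\Omega^{[b]}_{X/Y}$ and $r=d_2-b$.

Let $N\subseteq M^i_X$ be a nonzero submodule, and let $a$ be the largest integer with $N\subseteq K^aM^i_X$. Let $\bar N\ne0$ be the image of $N$ under \eqref{eq_leading}. Since $M^a_Y$ is Artinian and $T$ commutes with intersections, there is a smallest submodule $L\subseteq M^a_Y$ with $\bar N\subseteq T(L)$. It is nonzero. We call $a$ the \emph{order} of $N$, and $L$ its \emph{content}.

\begin{proposition}\label{prop_key}
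If $N$ is a stable submodule of $M^i_X$, then its content $L$ is a stable submodule of $M^a_Y$.
\end{proposition}

\begin{proof}
For a vector bundle $\cE$ on $W$, abbreviate $H(\cE)=H^{d-i}_x(j_*\cE)$. Let $\eta\in N$, with image $\bar\eta\in\bar N$. Since $N$ is stable, there is $\zeta\in H(Z^i_W)$ with
\[
C\zeta=\eta\qquad\text{and}\qquad\iota\zeta=\varphi(\eta)\in N.
\]

\emph{Step 1: $\zeta$ comes from $H(K^aZ^i_W)$.} By Lemma~\ref{lem_koszul}(1), the sequence
\[
0\to B^i_W/K^a\to Z^i_W/K^a\xrightarrow{C}\Omega^i_W/K^a\to0
\]
is exact. The pushforward of its first term has codepth at most $i-1$, by Proposition~\ref{prop_inj}. So $C$ is injective on $H(Z^i_W/K^a)$. As $\eta\in K^aM^i_X$, it follows that $\zeta$ maps to zero in $H(Z^i_W/K^a)$. The same two results show that $j_*K^aZ^i_W$ has codepth at most $i$. Hence $H(K^aZ^i_W)\to H(Z^i_W)\to H(Z^i_W/K^a)$ is exact, and the claim follows. Let $\bar\zeta\in H(\gr^aZ^i_W)$ be the resulting class.

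\emph{Step 2: the base direction.} By Lemma~\ref{lem_koszul}(2) and Lemma~\ref{lem_T}(2), the map $\rho$ sends $\bar\zeta$ to an element $\zeta_1$ of
\[
H^{d-i}_x\big(Z^{[a]}_Y\boxtimes\Omega^{[b]}_{X/Y}\big)=T\big(H^{d_1-a}_y(Z^{[a]}_Y)\big),
\]
and $(C_Y\otimes1)\zeta_1=\bar\eta$. Let $M^a_{1,Y}\subseteq M^a_Y$ be the domain of $\varphi_Y$. We conclude that
\begin{equation}\label{eq_base}
\bar\eta\in T(M^a_{1,Y})\qquad\text{and}\qquad T(\varphi_Y)(\bar\eta)=(\iota_Y\otimes1)\zeta_1\in T(F_*M^a_Y).
\end{equation}

\emph{Step 3: the fiber direction.} Let $T'$ be the functor of Lemma~\ref{lem_T} for the stalk of $Z^{[b]}_{X/Y}$ and $r=d_2-b$. The first map in \eqref{eq_relative} gives a natural inclusion $T'\subseteq T$. Since $\Omega^{[b]}_{X/Y}$ commutes with base change, the relative Cartier operator extends to a map $Z^{[b]}_{X/Y}\to\pi^*\Omega^{[b]}_{X/Y}$. It induces a natural transformation
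\[
\rho:T'(-)\to T(F_*-).
\]

The inclusion $\gr^aZ^i_W\subseteq\pi_*(\Omega^a_V\boxtimes Z^b_{W/V})$ sends $\bar\zeta$ to an element $\zeta_2\in T'(M^a_Y)$. By construction, $\rho(\zeta_2)=(\iota_Y\otimes1)\zeta_1$. Moreover, the image of $\zeta_2$ in $T(M^a_Y)$ is the image of $\iota\zeta=\varphi(\eta)$ under \eqref{eq_leading}. It therefore lies in $\bar N\subseteq T(L)$. Lemma~\ref{lem_T}(3), applied to \eqref{eq_relative}, now gives $\zeta_2\in T'(L)$. By naturality,
\[
T(\varphi_Y)(\bar\eta)=\rho(\zeta_2)\in T(F_*L).
\]

Together with \eqref{eq_base} and Lemma~\ref{lem_T}(1), this shows that $\bar\eta\in T(\varphi_Y^{-1}(F_*L))$. This holds for every $\eta\in N$. By the minimality of $L$, we get $L\subseteq\varphi_Y^{-1}(F_*L)$, so $L$ is stable.
\end{proof}

\subsection{Proof of the main theorems}

\begin{theorem}\label{thm_ascent}
Let $f:X\to Y$ be flat, $x\in X$ a closed point and $y=f(x)$.
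\begin{enumerate}
\item If $Y$ is $m$-$F$-rational near $y$ and $X_y$ is $m$-$F$-rational near $x$, then $X$ is $m$-$F$-rational near $x$.
\item If $Y$ and $X_y$ are $m$-$F$-injective and \CM{} near $y$ and $x$ respectively, then so is $X$ near $x$.
\item Suppose that $Y$ is $m$-$F$-rational near $y$, that $X_y$ is $m$-$F$-injective and \CM{} near $x$, and that $f^{-1}(Y_0)$ is $m$-$F$-rational for some dense open $Y_0\subseteq Y$. Then $X$ is $m$-$F$-rational near $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
In all three cases we are in the setting of Notation~\ref{not_ascent}. We verify the conditions of Corollary~\ref{cor_pointwise}.

We have $\Sing X\subseteq\Sigma\cup f^{-1}(\Sing Y)$, where $\Sigma$ is the non-smooth locus of $f$. This gives the required codimension bound in (1) and (2). In (3), only the components of $\Sing X$ contained in $\Sigma$ need attention. One that dominates $Y$ meets $f^{-1}(Y_0)$, so its codimension is at least $2m+2$. Any other has dimension at most $(d_1-1)+(d_2-2m-1)=d-2m-2$.

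By Proposition~\ref{prop_inj}, $X$ satisfies \Inj{} at $x$. This proves (2). For (1) and (3), it remains to show that $N^i_X=0$ for $0\le i\le m$.

Suppose that $N=N^i_X$ is nonzero, with order $a$ and content $L$. By Proposition~\ref{prop_key}, $L$ is a nonzero stable submodule of $M^a_Y$. Since $Y$ satisfies \Rat{} at $y$, there is no such submodule when $a\ge1$. Hence $a=0$, and $L$ is a nonzero Frobenius-stable submodule of $M^0_Y=H^{d_1}_y(\cO_Y)$.

\emph{Case (3).} After shrinking $Y$, choose a nonzero function $c$ on $Y$ with $Y_c\subseteq Y_0$. By Lemma~\ref{lem_annihilator}, some power $c^l$ kills $N$. Since $T$ is left exact, $\bar N\subseteq T(\ker(c^l:M^0_Y\to M^0_Y))$, so $c^lL=0$. This contradicts Theorem~\ref{thm_classical}(1), because $\cO_{Y,y}$ is $F$-rational.

\emph{Case (1), $i\ge1$.} Take $e\gg0$. By \eqref{eq_Rat} for $X_y$ and Lemma~\ref{lem_basechange}, the sheaf $Z^{[i]}_{e,X/Y}$ is flat over $Y$ near $x$, with fibers of codepth at most $i-1$. As $Y$ is Cohen--Macaulay, $(\pi_e)_*Z^{[i]}_{e,X/Y}$ has codepth at most $i-1$ at $x$. So its local cohomology $H^{d-i}_x$ vanishes. By Lemma~\ref{lem_koszul}(3), the composition
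\[
H^{d-i}_x(Z^{[i]}_{e,X})\xrightarrow{C^e}M^i_X\to T(M^0_Y)\xrightarrow{T(F^e)}T(F^e_*M^0_Y)
\]
factors through this group, and is therefore zero. The image of the first map contains $N$. The last map is injective, because Frobenius is injective on $M^0_Y$. Hence $\bar N=0$, a contradiction.

\emph{Case (1), $i=0$.} We must show that $\cO_{X,x}$ is $F$-rational. This is known \cite{Ene00,Has01,AE03}, and we recall the argument. Choose $c$ as in Lemma~\ref{lem_test}, and a nonzero $c'\in\cO_{Y,y}$ that vanishes on $\Sing Y$. The map $cc'F^e$ on $H^d_x(\cO_X)=T(M^0_Y)$ is the composition of $T(c'F^e)$ with the map induced by $\gamma$. For $e\gg0$, the first map is injective by Theorem~\ref{thm_classical}(3) for $Y$. The second is injective by Lemmas~\ref{lem_test} and~\ref{lem_T}(3). Since $X$ is regular where $cc'$ is invertible, Theorem~\ref{thm_classical}(3) shows that $\cO_{X,x}$ is $F$-rational.
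\end{proof}

\begin{corollary}\label{cor_deform}
Let $D\subseteq X$ be an effective Cartier divisor.
\begin{enumerate}
\item If $D$ is $m$-$F$-rational, then $X$ is $m$-$F$-rational in a neighborhood of $D$.
\item If $D$ is $m$-$F$-injective and \CM, then the same holds for $X$ in a neighborhood of $D$. If in addition $X\setminus D$ is $m$-$F$-rational, then so is $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
Near a closed point of $D$, a local equation of $D$ defines a flat morphism to $\bA^1$ whose fiber over $0$ is $D$. Apply Theorem~\ref{thm_ascent} with $Y=\bA^1$ and $Y_0=\bA^1\setminus\{0\}$.
\end{proof}

\begin{corollary}\label{cor_product}
If $X$ and $Y$ are $m$-$F$-rational, then so is $X\times_kY$.
\end{corollary}

\begin{proof}
For a closed point $y\in Y$, the scheme $X\otimes_k\kappa(y)$ is \'etale over $X$, so it is $m$-$F$-rational by Theorem~\ref{thm_ascent}(1). Now apply the same theorem to $X\times_kY\to Y$.
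\end{proof}

\section{Failure of deformation}\label{sec_failure}

We now show that the hypothesis \CM{} in Corollary~\ref{cor_deform}(2) is needed. In characteristic zero, a counterexample for $1$-Du Bois singularities is constructed in \cite{Nin26} from a pencil on a cubic surface. Our example is a ramified base change of a determinantal family. We first recall a standard property of toric varieties; compare \cite{BTLM97}.

\begin{lemma}\label{lem_toric}
A normal affine toric variety $D$ is pre-$m$-$F$-injective for all $m$.
\end{lemma}

\begin{proof}
We use the notation of Example~\ref{ex_torus}. Let $v$ be the primitive generator of a ray. A nonzero form $t^\mu\alpha$ is regular along the corresponding divisor if and only if either $\langle\mu,v\rangle>0$, or $\langle\mu,v\rangle=0$ and the contraction of $\alpha$ with $v$ is zero. This condition is the same for $\mu$ and $p\mu$. So $C$ is surjective on reflexive forms. Moreover, projecting to the degrees divisible by $p$ and applying $C$ gives a linear left inverse of $C^{-1}$.
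\end{proof}

\begin{example}\label{ex_scroll}
Let $n\ge1$, and let $P$ be the affine cone over the Segre embedding of $\bP^1\times\bP^n$, that is, the variety of matrices
\[
\begin{pmatrix}u_0&u_1&\cdots&u_n\\v_0&v_1&\cdots&v_n\end{pmatrix}
\]
of rank at most one. It is Cohen--Macaulay of dimension $n+2$. Put $t=v_0-u_1$. The divisor $D=\{t=0\}$ is the cone over the smooth rational normal scroll $S(2,1,\dots,1)$ of dimension $n$. It is normal and toric, with an isolated singularity.

Let $P^\circ$ be the complement of the vertex. The map $t:P^\circ\to\bA^1$ is smooth. Along $D$ this holds because the scroll is smooth, and elsewhere because the Euler vector field sends $t$ to $t$. Define
\[
X=\{t=s^2\}\subseteq P\times\bA^1_s,
\]
with origin $x$. Then $X^\circ=X\setminus\{x\}$ is smooth over $\bA^1_s$, also when $p=2$. So $X$ is a normal Cohen--Macaulay variety of dimension $n+2$. It contains $D$ as the Cartier divisor $\{s=0\}$.
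\end{example}

We need one cohomology class on $P^\circ$. The weight-zero part of the pushforward of $\Omega^1_{P^\circ}$ to $\bP^1\times\bP^n$ is the extension of $\cO$ by $\Omega^1_{\bP^1\times\bP^n}$ with class $c_1(\cO(1,1))$. The classes $c_1(\cO(1,0))$ and $c_1(\cO(1,1))$ are linearly independent. Therefore
\begin{equation}\label{eq_class}
\text{the pullback of $c_1(\cO(1,0))$ to $H^1(P^\circ,\Omega^1_{P^\circ})$ is nonzero.}
\end{equation}

\begin{proposition}\label{prop_failure}
Let $n\ge2m$ in Example~\ref{ex_scroll}. Then $D$ is $m$-$F$-injective and $X$ is $F$-rational, but $X$ is not pre-$1$-$F$-injective in any neighborhood of $x$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lem_toric}, since $\dim D\ge2m+1$. Normal toric varieties are $F$-rational and $F$-rationality deforms \cite{HH94}, so $X$ is $F$-rational.

Put $Q=H^2_x(\Omega^{[1]}_X)=H^1(X^\circ,\Omega^1_{X^\circ})$. This module has finite length, because $X^\circ$ is smooth and $\dim X>2$. Since $X$ and $P$ are Cohen--Macaulay of dimension at least $4$, the groups $H^1$ and $H^2$ of $\cO_{X^\circ}$ and of $\cO_{P^\circ}$ vanish. On both spaces, $H^1$ of the absolute $1$-forms therefore equals $H^1$ of the $1$-forms relative to $\bA^1$. Flat base change gives
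\[
Q\cong H^1(P^\circ,\Omega^1_{P^\circ})\otimes_{k[t]}k[s].
\]
As $k[s]$ is free over $k[t]$ with basis $1,s$, we deduce from \eqref{eq_class} that $sQ\ne0$.

Since $X$ is $F$-rational, $F_*\cO_X/\cO_X$ is maximal Cohen--Macaulay. It thus equals $B^{[1]}_X$, and its local cohomology at $x$ vanishes in degrees $2$ and $3$. Hence $C$ is surjective in degree one, and
\[
H^2_x\big(F_*\Omega^{[1]}_X/B^{[1]}_X\big)=F_*Q.
\]
So $C^{-1}$ induces a $p$-linear map $\psi:Q\to Q$. For $e\gg0$ we have $\psi^e(sQ)\subseteq s^{p^e}Q=0$. Therefore $\psi$ is not injective, although $2\le\dim X-1$.
\end{proof}

\begin{remark}
For $m=1$, the example shows that each half of \CM{} is needed. When $n=2$, the threefold $D$ satisfies the depth inequalities, but its singular locus has codimension $m+2$. When $n=3$, the codimension is $m+3$, and $\depth_x\Omega^{[1]}_D\ge2$ falls short of the required bound by at most one.
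\end{remark}

\begin{remark}
Corollary~\ref{cor_deform}(1) also needs a codimension hypothesis: pre-$m$-$F$-rationality does not deform. Take $n=1$ and consider $D\subseteq P$. The surface $D$ is pre-$m$-$F$-rational for all $m$. This follows from Lemma~\ref{lem_toric} and Theorem~\ref{thm_KW}(1), since reflexive sheaves on $D$ have depth two. On the other hand, the class \eqref{eq_class} is represented by a cocycle of forms $d\log g$, so it lifts to $H^1(P^\circ,Z^1_e)$ for every $e$. By Theorem~\ref{thm_KW}(1), the threefold $P$ is not pre-$1$-$F$-rational.
\end{remark}

\end{document}
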